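# Upwards homogeneity by mutual genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryan-Smith, Schilhan and Wei proved that a two-step iteration of symmetric extensions is upwards homogeneous exactly when its second step adds no subsets of the ground model. We give a simpler proof, in which both directions come from running the second step twice over the same first step. The proof constructs no symmetric name for the intermediate model and never uses the definition of the iterated group or filter. It therefore applies to every symmetric system on a two-step forcing iteration.

## 1. Introduction

Many choiceless constructions produce successive symmetric extensions $V\subseteq M\subseteq N$ such that every subset of $V$ in $N$ already belongs to $M$. Examples are due to Monro [6], Karagila [1], and Karagila and Schlicht [4]. Modifying a notion from [1], Ryan-Smith, Schilhan and Wei [7] found an exact criterion for this behaviour, called *upwards homogeneity*. Theirs is the only earlier proof of the criterion that I know.

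Their proof of sufficiency converts a symmetric name for the whole iteration into a symmetric name for its first step. This takes a density argument, a symmetrisation, and a check that the two names agree.

**What is new.** We remove this conversion. Upwards homogeneity says that, below a suitable condition, a symmetrically named set $X\subseteq V$ does not change when the second generic is chosen again. So $X$ lies in two mutually generic extensions of $M$, and hence in $M$. Conversely, a set in $M$ depends only on the first generic. Applying this to the orbit of the generic filter gives upwards homogeneity.

The complete proof is in Section 3. Section 4 records the more general theorem that it proves. Section 5 compares the two proofs and corrects the name used in [7].

**Credit.** The use of the orbit of the generic filter in the converse is from [7]. The mutual genericity argument, which we prove in full, is Solovay's [8]. Comparing the values of a name under two mutually generic filters is also familiar from the theory of pinned names [5].

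## 2. Setting and statement

The ground model $V$ satisfies ZF, and choice is not assumed. We speak of generic filters in the usual way, so the reader may take $V$ to be countable and transitive.

A *symmetric system* $\mathcal S=(\mathbb P,\mathcal G,\mathcal F)$ consists of a forcing, a group of its automorphisms, and a normal filter of subgroups of that group. An *$\mathcal S$-name* is a $\mathbb P$-name $\dot X$ whose stabiliser $\operatorname{sym}(\dot X)$ is in $\mathcal F$ and in which only $\mathcal S$-names appear. The values of the $\mathcal S$-names under a generic filter $G$ form the symmetric extension $N_G$.

Automorphisms fix check names. So the Symmetry Lemma gives, for $a\in V$ and $\pi\in\operatorname{sym}(\dot X)$:

$$
\text{if } r \text{ decides } \check a\in\dot X, \text{ then } \pi r \text{ decides it the same way.}\tag{1}
$$

Let $\mathcal S=\mathcal S_0*\dot{\mathcal S}_1$ be a two-step iteration of symmetric systems with forcings $\mathbb P_0$ and $\dot{\mathbb Q}$. Its conditions are the pairs $(p,\dot q)$, where $p\in\mathbb P_0$ and $\dot q$ is an $\mathcal S_0$-name for an element of $\dot{\mathbb Q}$. They form a dense part of the ordinary iteration $\mathbb P_0*\dot{\mathbb Q}$. Thus the $V$-generic filters on $\mathbb P$ are the filters $G=g*H$, where $g$ is $\mathbb P_0$-generic over $V$ and $H$ is generic for $\mathbb Q=\dot{\mathbb Q}^g$ over $V[g]$.

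Such a filter generates the tower $V\subseteq M_g\subseteq N_G$. Here $M_g$ is the extension of $V$ by $\mathcal S_0$ and $g$, and $N_G$ is the extension of $M_g$ by $\dot{\mathcal S}_1^g$ and $H$. This is the basic property of the iteration ([2]; [3, Theorem 3.3]), and it is the setting of the theorem in [7]. We use only the following part of it:

$$
M_g \text{ is a transitive model of ZF},\quad
\mathbb Q\in M_g,\quad
V\subseteq M_g\subseteq V[g],\quad
N_{g*H}\subseteq M_g[H].\tag{2}
$$

**Definition** ([7]). Let $\Gamma\in\mathcal F$. Call $s\in\mathbb P$ *$\Gamma$-good* if for all $(p,\dot q),(p,\dot q')\le s$ there is $\pi\in\Gamma$ such that $\pi(p,\dot q)$ is compatible with $(p,\dot q')$. The system $\mathcal S$ is *upwards homogeneous* if, for every $\Gamma\in\mathcal F$, the $\Gamma$-good conditions are predense.

Extensions of good conditions are good, so "predense" may be replaced by "dense".

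**Theorem** ([7, Main Theorem]). *$\mathcal S$ is upwards homogeneous if and only if, for every generic $G=g*H$, every $X\in N_G$ with $X\subseteq V$ belongs to $M_g$.*

## 3. The proof

**Lemma** (Solovay's argument). *Let $M\subseteq W$ be transitive models of ZF, let $A,\mathbb Q\in M$, and let $H$ be $\mathbb Q$-generic over $W$. If $X\subseteq A$ lies in both $W$ and $M[H]$, then $X\in M$.*

*Proof.* Write $X=\tau^H$ with $\tau\in M$. Some $q\in H$ forces $\tau=\check X$ over $W$, so $X=\{a\in A: q\Vdash\check a\in\tau\}$. This set is in $M$, since forcing for atomic formulas is absolute. ∎

*Proof of the Theorem.* **(⇒)** Let $G=g*H$, and let $X=\dot X^G\subseteq V$ for an $\mathcal S$-name $\dot X$. Choose a rank-initial segment $A$ of $V$ with $X\subseteq A$, and a $\operatorname{sym}(\dot X)$-good condition $s\in G$. Now run the second step again: take $H'$ generic for $\mathbb Q$ over $V[G]$ such that $G'=g*H'$ contains $s$.

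The sets $\dot X^G$ and $\dot X^{G'}$ agree on $A$. Otherwise, some $(p,\dot q)\in G$ and $(p',\dot q')\in G'$ below $s$ decide a statement $\check a\in\dot X$ in opposite ways. Since $g$ is a filter, we may assume $p=p'$. By (1), this pair contradicts the goodness of $s$.

So $X=A\cap\dot X^{G'}$ lies in both $V[G]$ and $M_g[H']$. By the Lemma, $X\in M_g$.

**(⇐)** Fix $\Gamma\in\mathcal F$. For every generic $G=g*H$, the set $\Gamma G=\{\pi r:\pi\in\Gamma,\ r\in G\}$ is the value of the $\Gamma$-invariant name

$$
\dot T=\{(\pi r,\check r):\pi\in\Gamma,\ r\in\mathbb P\}.
$$

Hence $\Gamma G\in N_G$, and by hypothesis $\Gamma G\in M_g\subseteq V[g]$. So for densely many $s$ there is a $\mathbb P_0$-name $\dot Y$ such that $s\Vdash\dot T=\dot Y$, where $\dot Y$ is evaluated by the first generic.

Every such $s$ is $\Gamma$-good. Given $(p,\dot q),(p,\dot q')\le s$, choose a generic $g\ni p$, and extend it to generics $G=g*H\ni(p,\dot q)$ and $G'=g*H'\ni(p,\dot q')$. Then

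$$
(p,\dot q)\in\Gamma G=\dot Y^g=\Gamma G'.
$$

So $\pi(p,\dot q)\in G'$ for some $\pi\in\Gamma$, and this condition is compatible with $(p,\dot q')$. ∎

**Remark.** The theorem is unchanged if one admits second-step filters that are generic only over $M_g$. Suppose such a filter gives a symmetric extension with a new subset of some $A\in V$. Then, over $M_g$, some $q\in\mathbb Q$ forces a particular symmetric name to be a new subset of $A$. Any $V[g]$-generic filter containing $q$ then also gives a new subset of $A$.

## 4. Two by-products

The proof used only (1), (2) and ordinary two-step forcing. It therefore proves the following, word for word.

**Corollary 1.** *Let $(\mathbb P,\mathcal G,\mathcal F)$ be any symmetric system whose forcing is a two-step iteration, and let the $M_g$ be any models satisfying (2). Then the system is upwards homogeneous if and only if, for every generic $g*H$, every subset of $V$ in $N_{g*H}$ belongs to $M_g$.*

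Here the automorphisms need not respect the two coordinates, and $M_g$ need not be a symmetric extension of $V$. For instance, $M_g=V[g]$ always satisfies (2). So for an arbitrary symmetric system on $\mathbb P_0*\dot{\mathbb Q}$, upwards homogeneity is the exact criterion for all subsets of $V$ in the symmetric extension to lie in $V[g]$.

The proof also explains the definition.

**Corollary 2.** *A condition $s$ is $\Gamma$-good if and only if $\Gamma G=\Gamma G'$ for all generics $G,G'\ni s$ with the same first factor.*

*Proof.* For "only if", apply the second paragraph of (⇒) to $\dot T$, with $A=\mathbb P$. That paragraph does not use mutual genericity. For "if", use the second paragraph of (⇐). ∎

## 5. Comparison with the original proof

Our converse is the argument of [7], expressed through two generics. The simplification is in the forward direction.

There, [7] takes a group $(\Gamma_0,\dot\Gamma_1)$ from the iterated filter that fixes $\dot X$, and a good condition $(p^\circ,\dot q^\circ)$. Its argument has four steps.

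1. Show by a density argument that if $(p,\dot q)\le(p^\circ,\dot q^\circ)$ decides $\check a\in\dot X$, then so does $(p,\dot q^\circ)$.
2. Form the name
$$
\dot Y=\{(\pi p,\check a):\pi\in\Gamma_0,\ a\in A,\ (\pi p,\pi\dot q^\circ)\Vdash\check a\in\dot X\}.
$$
3. Check that $\dot Y$ is an $\mathcal S_0$-name.
4. Check that $(p^\circ,\dot q^\circ)\Vdash\dot X=\dot Y$.

In Section 3, goodness is applied directly to one pair of conditions, and the Lemma finishes the argument. The group and filter of the first step, their action on names for second-step conditions, and the decomposition of groups in the iterated filter never appear.

The construction we avoid is also the delicate part of the original proof. In the version of [7] dated 4 October 2025, step 4 is asserted without proof, and it fails for the name as printed.

To see this, let $\mathcal S_0$ be the system for Cohen's first model, with Cohen reals $a_n\subseteq\omega$. Let $\mathbb Q$ consist of a top element above the antichain $\{a_n:n<\omega\}$, with the trivial group. Let $\dot X$ be the canonical name for the real that $\mathbb Q$ selects. Every automorphism of the iterated system fixes $\dot X$.

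Any group $\Gamma_0$ in the first filter contains the pointwise stabiliser of some finite $E\subseteq\omega$. Take $n\notin E$. The condition $(1,\dot a_n)$ is good, as witnessed by the identity, and it forces $\dot X=\dot a_n$. But the value of the corresponding $\dot Y$ contains $\bigcup_{m\notin E}a_m=\omega$, so it differs from $a_n$.

The original proof can be repaired by replacing $\Gamma_0$ in step 2 with $\Gamma_0\cap\operatorname{sym}(\dot q^\circ)$, after the good condition has been chosen. The proof in Section 3 needs no such tracking of stabilisers.
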